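# Theta-Function Waves as Attractors of Dissipative Systems without Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delayed hyperbolic tangent model has been proposed as the only equation, in a class of dissipative car-following systems, that admits the Toda cnoidal wave. We show that this wave also solves an equation of the same class without delay. We then classify the analytic laws $\ddot x_n=f(\Delta x_n,\dot x_n)$ that have a two-parameter family of symmetric periodic waves. They fall into two explicit types, and their waves are necessarily elliptic. For one of them, $\ddot x_n+a\dot x_n=2(1-\dot x_n^2)\tanh\Delta x_n$, we prove that every solution on a circuit with $|\dot x_n|<1$ converges to the uniform flow or to an exact theta-function wave. Almost every solution ends with at most one bunch of cars, and the coexistence curve is obtained exactly.

## 1 Introduction

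Consider cars with positions $x_n(t)$ and headways $\Delta x_n=x_{n-1}-x_n$, governed by

$$G[\dot x_n(t),\ddot x_n(t),\dot x_n(t+\tau),\ddot x_n(t+\tau)]=V[\Delta x_n(t)].\tag{1.1}$$

Igarashi, Itoh and Nakanishi [1] asked which of these equations admit Toda's cnoidal wave [2]. They concluded that the only one is the first-order delay equation $\dot x_n(t+\tau)=V[\Delta x_n(t)]$ with $V$ a hyperbolic tangent. For that equation they found the solutions

$$x_n(t)=A\ln\frac{\vartheta_0(\nu t-n/\lambda+\delta)}{\vartheta_0(\nu t-n/\lambda-\delta)}+Ct-nh\tag{1.2}$$

and tested their stability by simulation. Toda's wave is the case $\delta=1/(2\lambda)$. Whitham's solutions [3] of Newell's model [4] are a limiting case.

Later exact results also concern the delay equation. Hasebe, Nakayama and Sugiyama [5] found elliptic solutions, and Tutiya and Kanai [6] found shocks. The authors of [7] reduced its co-moving waves to integrable lattices and proposed pseudo-conserved quantities to describe relaxation. Nakanishi [8] observed numerically that multi-bunch waves decay to a single bunch.

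Less is known for second-order laws

$$\ddot x_n=f(\Delta x_n,\dot x_n),\tag{1.3}$$

such as the optimal velocity (OV) model $f=a[V(\Delta x_n)-\dot x_n]$ of [9]. There are exact solutions for piecewise linear $V$ [10], modified KdV and Ginzburg–Landau approximations near the critical point [11], and local bifurcation results [12]. Ikeda and Miyaji [13] recently constructed large jams when $V$ is close to a step function. We know of no earlier smooth nonlinear law (1.3) whose jams have all been found exactly and proved to describe its long-time behaviour.

This paper supplies such a law. We first show that the uniqueness statement of [1] is false, and replace it, for equations without delay, by a classification that assumes no ansatz for the waves. The classification contains the model

$$\ddot x_n+a\dot x_n=2(1-\dot x_n^2)\tanh\Delta x_n,\qquad a>0,\tag{1.4}$$

which takes the form (1.1) after division by $1-\dot x_n^2$. Velocities and headways are measured from reference values, so they may have either sign. For (1.4), the waves (1.2) and the uniform flow turn out to be the only possible final states on a circuit.

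Dissipative Toda rings that relax to solutions of the conservative lattice were constructed in [14] by adding an energy-regulating friction to the two-sided Toda force. In the models below, each car responds only to its own headway and velocity.

Section 2 gives the counterexample and the classification. Section 3 finds a Lyapunov function for (1.4) and all its critical points. Section 4 proves convergence and stability, and Section 5 treats long circuits. Open questions are collected in Section 6. The Appendix solves a functional equation used in Section 2.

## 2 Construction of the models

### 2.1 A second-order equation for the Toda solution

Take $A=-1$, $\lambda>2$ and $\delta=1/(2\lambda)$ in (1.2). Let $k$ be the modulus, $K$ the complete elliptic integral and $Z$ the Jacobi zeta function. Put

$$\kappa=2K\nu,\quad \sigma=2K(\nu t-n/\lambda+\delta),\quad\sigma_0=2K/\lambda,\quad p=\operatorname{sn}\sigma,\quad q=\operatorname{sn}(\sigma-\sigma_0),$$

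and let $s_0,c_0,d_0$ be the values of sn, cn, dn at $\sigma_0$. With $C=\kappa[Z(\sigma_0)+c_0d_0/s_0]$, the addition theorems give

$$\dot x_n=\kappa\Big(k^2s_0\,pq+\frac{c_0d_0}{s_0}\Big),\qquad \ddot x_n=\kappa^2k^2(p^2-q^2),$$

$$e^{-\Delta x_n}=e^{-h}\,\frac{\vartheta_0(1/\lambda)^2}{\vartheta_0(0)^2}\,(1-k^2s_0^2p^2).$$

Euler's relation $p^2+q^2-2c_0d_0\,pq=s_0^2(1+k^2p^2q^2)$ yields

$$\dot x_n^2=\kappa^2\,[k^2(p^2+q^2)+s_0^{-2}-1-k^2].$$

Thus $q$ cancels from the sum

$$\ddot x_n+\dot x_n^2=\kappa^2(3s_0^{-2}-1-k^2)-2\kappa^2s_0^{-2}(1-k^2s_0^2p^2).$$

For every $k$ and $\lambda$ we can therefore choose $\nu$ and $h$ so that

$$\ddot x_n+\dot x_n^2=1-e^{-\Delta x_n}.\tag{2.1}$$

This equation belongs to (1.1), and its right side is Newell's single-valued OV function. The argument in Section 2.2 of [1] assumes that a polynomial in the velocities and accelerations can be single-valued in the headway only if its coefficients depend on the headway. The left side of (2.1) is a counterexample.

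### 2.2 Classification of the models

Write $u_n=\Delta x_n$ and $v_n=\dot x_n$. We assume that $f(u,v)$ is real analytic on an open rectangle, that $f_u>0$, and that $f(u,\cdot)$ does not vanish identically for any $u$.

A *symmetric wave* is a solution $u_n=u(t-nT)$, $v_n=v(t-nT)$, $n\in\mathbb Z$, in which $v$ is periodic, nonconstant and even about some point. The nonconstant waves (1.2) have this form. Place the centre of symmetry at $0$. Since $u(s)=\int_s^{s+T}v+\text{const}$, we have $u(-s)=u(s-T)$. Since $v'$ is odd, it follows that

$$f(u_{n+1},v_n)=-f(u_n,v_n).\tag{2.2}$$

Hence the triple $(w,u,v)=(v_{n-1},u_n,v_n)$ obeys the closed system

$$\dot w=-f(u,w),\qquad\dot u=w-v,\qquad\dot v=f(u,v).\tag{2.3}$$

We say that $f$ has a *full family* if the triples taken by its symmetric waves contain an open subset of $\mathbb R^3$. By invariance of domain, any continuous two-parameter family of symmetric waves with distinct orbits is full. Two is the natural number of parameters, since on a circuit both the wavelength and the density are prescribed.

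For real $\gamma$, let $\mathcal E_\gamma$ be the space of real solutions $\phi(y)$ of $\phi'''=\gamma\phi'$. For example, $\mathcal E_0$ consists of the polynomials of degree at most two.

**Theorem 1.** *If $f$ has a full family, there are an increasing function $y(u)$ and a function $F$ such that*

$$F(y,v)=Q(y)v^2+F_1(y)v+F_0(y),\qquad \frac{dy}{du}=Q(y),\qquad f=F_y,\tag{2.4}$$

*and, for some $\gamma$, one of the following holds:*

- *Type I: $Q,F_1,F_0\in\mathcal E_\gamma$.*
- *Type II: $F=\pm B^2+S(v)$, where $B=B_1(y)v+B_0(y)$ with $B_0,B_1\in\mathcal E_\gamma$, and $S$ is a polynomial of degree at most two.*

*Conversely, a model of either type has a full family if there is a point at which $f=0$ and $2f_u>f_v^2$, with $B_y=0$ there in type II. In both types the velocity of every symmetric wave is an elliptic function of time, possibly degenerate.*

The inequality $2f_u>f_v^2$ is the usual condition for a uniform flow to be unstable to long waves.

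*Necessity.* Let $\Omega$ be the interior of the set of triples. It is invariant under (2.3), so it contains a point where $v$ is maximal along its wave and hence $f=0$. With $\xi=w-v$, system (2.3) gives

$$\ddot v=f_u\xi+f_vf,$$

$$\dddot v=f_{uu}\xi^2+2f_{uv}\xi f+f_{vv}f^2-f_u\,[f(u,v+\xi)+f]+f_v\ddot v.\tag{2.5}$$

Because $f_u>0$, we may use $(v,\dot v,\ddot v)$ as coordinates. Time reversal maps each symmetric wave to itself, keeps $v$ and $\ddot v$, and changes the signs of $\dot v$ and $\dddot v$. So on $\Omega$ the right side of (2.5) is odd in $\dot v=f$ at fixed $v$ and $\ddot v$. In particular it vanishes where $f=0$, and there

$$f(u,v+\xi)=f_v\,\xi+(f_{uu}/f_u)\,\xi^2.\tag{2.6}$$

This holds for $\xi$ in an interval and $(u,v)$ on an arc of the curve $f=0$. By our last assumption on $f$, the headway $u$ is not constant on this arc. Thus $f_{vvv}$ vanishes on an open set, and by analyticity $f$ is quadratic in $v$.

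Let $\alpha(u)$ be the coefficient of $v^2$ in $f$. Choose $y(u)$ with $y''=\alpha y'$ and $y'>0$, and put $Q=y'$. Then $dQ/dy=\alpha$, so $f$ has a primitive $F$ of the form (2.4).

The right side of (2.5) is now a quadratic polynomial in $\ddot v$, with leading coefficient

$$\frac{f_{uu}-\alpha f_u}{f_u^2}=\frac{f_{yy}}{f_y^2}=\Big(\frac{\partial\ln f_y}{\partial f}\Big)_v .$$

This coefficient is odd in $f$. Therefore $f_y$ is even in $f$, and so is $(\partial y/\partial f)_v=1/f_y$. If $y=Y(v)$ denotes the arc $f=0$, then $y-Y(v)$ is odd in $f$. Equivalently, near the arc,

$$F(2Y(v)-y,\,v)=F(y,v),\tag{2.7}$$

with $Y$ nonconstant. The Appendix shows that every solution of (2.7) that is quadratic in $v$ is of type I or II.

*Sufficiency.* An element of $\mathcal E_\gamma$ is even about each of its critical points. Apply this to $F(\cdot,v)$ in type I. In type II apply it to $B(\cdot,v)$, noting that $f_y=\pm2BB_{yy}\ne0$ at the given point, so that nearby zeros of $f$ are zeros of $B_y$. In both cases (2.7) holds locally.

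For a constant $\mu$, consider the planar Hamiltonian system

$$\dot v=F_y,\qquad\dot y=\mu-F_v,\qquad F-\mu v=E,\tag{2.8}$$

and the two involutions

$$\iota_1:\ y\mapsto2Y(v)-y,\qquad\iota_2:\ v\mapsto\frac{\mu-F_1(y)}{Q(y)}-v.\tag{2.9}$$

Each preserves $F-\mu v$ and changes the sign of the area form, so each reverses the flow. For biquadratic $F$, the product $\Psi=\iota_2\iota_1$ is a map of the kind introduced by Quispel, Roberts and Thompson [15].

At the given point, $F_{yy}>0$ and $F_{yy}F_{vv}-F_{yv}^2=2f_u-f_v^2>0$. For $\mu$ near the value of $F_v$ there, $F-\mu v$ has a nondegenerate minimum nearby. Both involutions fix this minimum and so preserve the small ovals around it. As $\Psi$ commutes with the flow, it acts on each oval as a shift of time.

Put $(y_n,v_n)=\Psi^n(y,v)$. Then $(y_n,v_{n-1})=\iota_2(y_n,v_n)$, and (2.8) gives $\dot y_n=Q(y_n)(v_{n-1}-v_n)$. We have obtained a travelling wave of (1.3). It is symmetric because $\iota_1$ reverses time and keeps $v$. The family is full because $(y,v,\mu)\mapsto(w,u,v)$ is a local diffeomorphism.

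*Ellipticity.* On any symmetric wave, (2.3) shows that $\mu=Q(y)(v+w)+F_1(y)$ is constant. So (2.8) holds, and

$$\dot y^2=(F_1-\mu)^2-4Q\,(F_0-E).$$

The right side is a polynomial of degree at most two in elements of $\mathcal E_\gamma$. In type II this is because the terms $4B_0^2B_1^2$ cancel. Put $z=y$ if $\gamma=0$, and $z=e^{\sqrt\gamma\,y}$ otherwise. Then $\dot z^2$ is a polynomial in $z$ of degree at most four, and $v=(\mu-F_1-\dot y)/(2Q)$ is rational in $z$ and $\dot z$. ∎

We add three remarks.

(1) The following models satisfy the sufficient condition on suitable rectangles. The first three are of type I and the last is of type II.

| $f$ | $y(u)$ | $F$ |
|---|---|---|
| $1-v^2-e^{-u}$ | $-e^{-u}$ | $y(1-v^2)+y^2/2$ |
| $v(1-e^{-u}-v)$ | $1-e^{-u}$ | $(1-y)v^2+vy^2/2$ |
| $2(1-v^2)\tanh u-av$, $\ 0<a<2$ | $\tanh u$ | $v^2+y^2-v^2y^2-avy$ |
| $y(y-v)(2v-y)$ | $\tanh u$ | $v^2-(vy-y^2/2)^2$ |

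(2) By (2.6), a full family requires $f_{uu}=\alpha f_u$ on an arc of $f=0$. This excludes the OV model with any nonlinear analytic $V$. It also fixes the coefficient $2$ in (1.4).

(3) In type I with $\gamma=0$, equation (2.2) shows that symmetric waves also solve $\dot v_n=\frac12F_{yy}(v_n)(y_n-y_{n+1})$. This is Yamilov's family of integrable lattices of Toda type [16]. It is the Toda lattice for (2.1) and the discrete modified KdV lattice for (1.4).

## 3 Exact solutions on a circuit

From now on we study (1.4) with $N\ge3$ cars and $x_{n+N}=x_n-L$. We put $h=L/N$. The phase space is

$$X=\Big\{(u_n,v_n)_{n\in\mathbb Z/N}:\ \sum_nu_n=L,\ \ |v_n|<1\Big\},$$

and

$$y_n=\tanh u_n,\qquad F=v^2+y^2-v^2y^2-avy,\qquad Y(v)=\frac{av}{2(1-v^2)}.$$

Since $Y$ increases from $-\infty$ to $\infty$, there is exactly one uniform flow in $X$.

### 3.1 A Lyapunov function

Define

$$H=\sum_n\Big[a\ln\cosh u_n-\frac a2\ln(1-v_n^2)-v_n(y_n+y_{n+1})\Big].\tag{3.1}$$

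This is a conserved quantity of the discrete modified KdV lattice, and in that respect it follows the idea of [7]. Its derivatives are

$$g_n=\frac{\partial H}{\partial v_n}=2Y(v_n)-y_n-y_{n+1},\qquad \mu_n=-\frac{\partial H}{\partial u_n}=(1-y_n^2)(v_n+v_{n-1})-ay_n .$$

We have $\mu_n\dot u_n=F(y_n,v_{n-1})-F(y_n,v_n)$. By (2.7), $F(y_{n+1},v_n)=F(y_n+g_n,v_n)$. Summing around the circuit gives

$$\dot H=-\sum_n\big[F(y_n+g_n,v_n)-F(y_n,v_n)-g_nF_y(y_n,v_n)\big]=-\sum_n(1-v_n^2)\,g_n^2.\tag{3.2}$$

The sublevel sets of $H$ in $X$ are compact. Every solution therefore exists for all $t\ge0$ and stays in a compact part of $X$.

Put $m_n=\mu_{n+1}-\mu_n$ and $E_n=F(y_n,v_n)-\mu_nv_n$. The equations of motion can be written as

$$\dot v_n=F_y(y_n,v_n)=(1-v_n^2)(y_n-y_{n+1}-g_n),\qquad\dot y_n=\mu_n-F_v(y_n,v_n),$$

and they imply

$$\dot y_n+\dot y_{n+1}=-m_n+(y_n-y_{n+1})[a+2v_n(y_n+y_{n+1})].$$

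Differentiating the definitions, we find

$$\begin{aligned}\dot g_n&=m_n-\Big[a\frac{1+v_n^2}{1-v_n^2}-2v_n(y_n-y_{n+1})\Big]g_n,\\ \dot\mu_n&=-2(1-y_n^2)(1-v_{n-1}^2)\,g_{n-1},\\ \dot E_n&=-v_n\dot\mu_n .\end{aligned}\tag{3.3}$$

The critical points of $H$ on $X$ are the states with $g=m=0$. By (3.3) they form an invariant set.

### 3.2 The critical points

**Theorem 2.** *A solution through a critical point of $H$ on $X$ is either the uniform flow or, up to shifts of $t$ and $x$, a wave (1.2) with real parameters,*

$$A=\tfrac12,\qquad\lambda=N/j,\qquad1\le j<N/2.$$

*Every headway in such a wave satisfies $a\cosh^2u_n<2$.*

The integer $j$ is the number of bunches.

*Proof.* On a critical solution all $\mu_n$ equal one constant $\mu$, and $(y_{n+1},v_{n+1})=\Psi(y_n,v_n)$. All cars therefore follow (2.8) with the same $\mu$ and $E$, for all $t\in\mathbb R$. Put $b=1-a/2$. The discriminants of $F-\mu v-E$ with respect to $y$ and $v$ give

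$$\dot v^2=R(v)=4(v^2-b)^2+4(1-v^2)(\mu v+E-b^2),\tag{3.4}$$

$$\dot y^2=D(y)=4y^4-4(2b+E-b^2)\,y^2+2a\mu y+\mu^2+4E.\tag{3.5}$$

If some $v_n$ is constant, then $y_n=Y(v_n)$ is constant and $v_{n-1}=v_n$. Continuing around the circuit, the flow is uniform. We exclude this case from now on.

*Periodicity.* A quartic with positive leading coefficient is positive on at most one bounded interval between consecutive roots. So (3.4) has only one bounded nonconstant solution up to a shift of time, unless both ends of that interval are double roots. In that case it has one increasing and one decreasing solution. Neighbouring cars cannot take one each, since the headway between them is bounded.

Hence $v_1(t)=v_0(t-T)$ for some $T$. The equation of motion determines $y$ from $v$ and $\dot v$, so applying $\Psi$ repeatedly gives

$$(y_n,v_n)(t)=(y_0,v_0)(t-nT).$$

The shift $T$ is neither zero nor a period, because $y_1\equiv y_0$ would give $\dot v_0\equiv0$. But $NT$ is a period. Thus $v=v_0$ is periodic, with minimal period $P$, and we may take $T=jP/N$ with $0<j<N$.

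Put the maximum of $v$ at $s=0$. Then $v$ is even and strictly decreasing on $[0,P/2]$. The headway $u(s)=\int_s^{s+T}v+\text{const}$ strictly decreases with the distance of $s$ from $-T/2$ modulo $P$. At the extrema of $v$ we have $y=Y(v)$, so $u(0)>u(P/2)$. This means $T/2<P/2-T/2$, that is, $j<N/2$.

*The theta form.* The velocity oscillates between two simple roots of $R$, and $R(\pm1)=a^2>0$. So $R$ has four real roots

$$-1<r_1<r_2<r_3<r_4<1,\qquad r_2\le v\le r_3.$$

Consequently $v$ is an elliptic function with a rectangular period lattice, generated by $P$ and $iP'$. It has two simple poles, with residues $\pm\frac12$. On the line $\operatorname{Im}s=P'/2$ it is real and runs from $r_4$ through $\infty$ to $r_1$. The poles are therefore at $\pm\delta P+iP'/2$ with $\delta$ real.

Take the nome $e^{-\pi P'/P}$ and choose the sign of $\delta$ to match the residues. Then

$$v(s)-\frac12\frac d{ds}\ln\frac{\vartheta_0(s/P+\delta)}{\vartheta_0(s/P-\delta)}$$

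is an elliptic function without poles, hence a constant $C$. Integration gives (1.2) with $\nu=1/P$, $\lambda=N/j$ and $h=L/N$.

*The bound.* By (3.4), the first and third elementary symmetric functions of the $r_i$ are $\mu$ and $-\mu$. The roots therefore cannot be all nonnegative or all nonpositive, so $r_1<0<r_4$. The linear function $\mu v+E-b^2$ is nonpositive at $r_1$ and $r_4$, again by (3.4). Hence $E\le b^2$.

Likewise, $D$ has four real roots $\zeta_1<\dots<\zeta_4$, with $\zeta_2\le y\le\zeta_3$. By (3.5),

$$\sum\zeta_i=0,\qquad\sum\zeta_i^2=4b+2(E-b^2)\le4b.$$

In particular $b>0$. If $\zeta_3>0$, then

$$\sum\zeta_i^2\ge\zeta_3^2+\zeta_4^2+\tfrac12(\zeta_3+\zeta_4)^2>4\zeta_3^2 .$$

The same estimate applies to $\zeta_2$ if $\zeta_2<0$. Thus $\tanh^2u_n<b$, which is the stated bound. ∎

The proof also shows that $(\mu,E)$ determines the critical orbit. Indeed, there is at most one wave with given $(\mu,E)$, and the uniform flow cannot share these values with a wave, because its velocity is a multiple root of $R$. Since their roots are simple, the waves depend continuously on $(\mu,E)$.

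### 3.3 The symmetric circuit

For $L=0$ we can list all the waves. Let $\bar\zeta=(\zeta_2+\zeta_3)/2=-(\zeta_1+\zeta_4)/2$. The time element on a wave is

$$dt=\frac{|dy|}{2\sqrt{(y-\zeta_2)(\zeta_3-y)}\,\sqrt{(y-\zeta_1)(\zeta_4-y)}}.$$

Suppose $\bar\zeta>0$, and compare the points $y_\pm=\bar\zeta\pm r$ with $r>0$. The first square root is the same at both, and the second is smaller at $y_+$. Also $\operatorname{artanh}y_+>|\operatorname{artanh}y_-|$. So the time average $h$ of the headway is positive. In the same way, $\bar\zeta<0$ gives $h<0$.

Hence $L=0$ forces $\bar\zeta=0$. Then $D$ is even and $\mu=0$, so $R=4(v^2-r_3^2)(v^2-r_4^2)$. Write $k=r_3/r_4$ and $r_4=\operatorname{sn}\beta$ with $0<\beta<K$, and introduce the interleaved variables

$$z_{2n}=v_n,\qquad z_{2n-1}=y_n.$$

Solving (3.4) and using $R(1)=a^2$, we obtain

$$z_i=k\operatorname{sn}\beta\;\operatorname{sn}(2t\operatorname{sn}\beta-i\beta),\qquad a=2\operatorname{cn}\beta\operatorname{dn}\beta,\qquad\beta=\frac{2Kj}N,\tag{3.6}$$

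where $i$ is the integer index. To check this, note that the addition theorem gives

$$\dot z_i=(1-z_i^2)(z_{i-1}-z_{i+1}),\qquad az_i=(1-z_i^2)(z_{i-1}+z_{i+1}).$$

These identities imply (1.4) together with $g_n=\mu_n=0$.

It remains to solve for $k$. With $\varphi=\pi j/N$ and $\omega=\pi K'/K$, the standard product expansions give

$$\operatorname{cn}\beta\operatorname{dn}\beta=\cos\varphi\prod_{l\ge1}\frac{1-\sin^2\varphi/\cosh^2(l\omega/2)}{\big[1+\sin^2\varphi/\sinh^2((l-\frac12)\omega)\big]^2}.$$

As $k$ increases from $0$ to $1$, this decreases strictly from $\cos\varphi$ to $0$. So for $L=0$ there is exactly one $j$-bunch wave if $a<2\cos(\pi j/N)$, and none otherwise.

## 4 Convergence and stability

Let $\bar v$ be the velocity of the uniform flow, defined by $Y(\bar v)=\tanh h$.

**Theorem 3.** *For every $a>0$, $N\ge3$ and $L$, the following hold on $X$.*

*(a) Every solution converges to the uniform flow or to the orbit of a single wave of Theorem 2.*

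*(b) A $j$-bunch wave has at least $2j-2$ Floquet multipliers outside the unit circle. For Lebesgue-almost every initial state, the limit is the uniform flow or a one-bunch wave.*

*(c) Every global minimizer of $H$ lies on an orbitally stable solution, which is the uniform flow or a one-bunch wave.*

*(d) If*

$$a(1+\bar v^2)\cosh h<2(1-\bar v^2)^{3/2}\cos(\pi/N),\tag{4.1}$$

*then almost every solution converges to a one-bunch wave, and at least one such wave is orbitally stable.*

We use two standard results.

- *The Łojasiewicz inequality* [17]. Near a critical point $p$ of a real analytic function $H$, one has $|H-H(p)|^{1-\theta}\le c\,|\nabla H|$ for some $c>0$ and $\theta\in(0,\frac12]$.
- *The centre-stable manifold theorem* [18]. A linearly unstable equilibrium or periodic orbit has a neighbourhood such that the forward orbits remaining in it lie in a $C^1$ submanifold of positive codimension.

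Below, $c_1,c_2,\dots$ denote positive constants.

*Proof of (a).* We modify the Lyapunov function as in Haraux and Jendoubi [19]. Work on a compact sublevel set of $H$. The quantity $\rho=(|g|^2+|m|^2)^{1/2}$ is comparable to the norm of the gradient of $H$ on $X$. By (3.3),

$$\frac d{dt}\,(g\cdot m)\ge\tfrac12|m|^2-c_1|g|^2 .$$

Together with (3.2), this shows that for every sufficiently small $\epsilon>0$,

$$\mathcal H=H-\epsilon\,g\cdot m\qquad\text{satisfies}\qquad\dot{\mathcal H}\le-c_2\rho^2.\tag{4.2}$$

So $\rho^2$ is integrable in time. Its derivative is bounded, and hence $\rho\to0$. The limit set consists of critical points on one level $H=H_\infty$, and $\mathcal H$ decreases to $H_\infty$.

Cover the limit set by finitely many neighbourhoods on which the Łojasiewicz inequality holds. For large $t$ we get $(\mathcal H-H_\infty)^{1-\theta}\le c_3\rho$, because the extra term $\epsilon\,g\cdot m$ is $O(\rho^2)$ and $2(1-\theta)\ge1$. Combining this with (4.2) gives

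$$\int_t^\infty\rho\,dt'\le c_4\,(\mathcal H(t)-H_\infty)^\theta.\tag{4.3}$$

By (3.3), $\dot\mu_n$ and $\dot E_n$ are $O(\rho)$. Therefore $\mu_n$ and $E_n$ converge. Their limits determine a single critical orbit, which proves (a).

*Proof of (b).* We count nodes, as in the classical argument that non-monotone phase mixtures do not minimize the van der Waals energy [20]. Order the variables cyclically as $u_1,v_1,u_2,v_2,\dots$. The Hessian $M$ of $H$ in all $2N$ variables is cyclic tridiagonal. Its off-diagonal entries are the negative numbers $-(1-y_n^2)$.

Along a wave the full gradient of $H$ is constant. So the vector $e=(\dot u_1,\dot v_1,\dots)$ satisfies $Me=0$. For $\eta_i=b_ie_i$ with arbitrary real $b_i$, it follows that

$$\eta\cdot M\eta=-\sum_iM_{i,i+1}\,e_ie_{i+1}\,(b_i-b_{i+1})^2.\tag{4.4}$$

Choose a time, say $t=0$, at which no $e_i$ vanishes. The numbers $\dot v_n$ sample $j$ periods of $v'$ in steps $T<P/2$. Thus $e$ has at least $2j$ sign changes around the circuit.

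Let $b_i$ be constant on each block where $e_i$ has constant sign. Then (4.4) is negative unless $\eta$ is a multiple of $e$. Tangency to $X$ costs at most one dimension, and removing $e$ costs another. Hence the Hessian $M_X$ of $H$ on $X$ is negative definite on a subspace $U$ of dimension $2j-2$.

Next we show that these directions grow exponentially. Let $\eta(t)$ solve the linearized equation on $X$, and let $\hat g,\hat m$ be the corresponding variations of $g,m$. Then $\hat\rho=(|\hat g|^2+|\hat m|^2)^{1/2}$ is comparable to $|M_X\eta|$.

By (3.3), $(\hat g,\hat m)$ obeys a homogeneous linear system. The linearized flow therefore carries $\ker M_X(0)$ onto $\ker M_X(t)$. So $M_X(t)$ has constant rank, and by periodicity its nonzero eigenvalues are bounded away from zero. The quadratic form

$$\chi=\tfrac12\,\eta\cdot M_X\eta-\epsilon\,\hat g\cdot\hat m$$

consequently satisfies $|\chi|\le c_5\hat\rho^2$. Expanding (4.2) to second order about the wave gives

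$$\dot\chi\le-c_2\hat\rho^2\le-c_6|\chi|.$$

For small $\epsilon$, we have $\chi(0)<0$ on $U\setminus\{0\}$. Every nonzero solution starting in $U$ then grows exponentially. Hence $U$ meets the centre-stable Floquet subspace only in $0$, which proves the bound on the multipliers.

For each wave with $j\ge2$, take the neighbourhood given by the centre-stable manifold theorem. The waves depend continuously on $(\mu,E)\in\mathbb R^2$, so we can select countably many of these neighbourhoods such that every multi-bunch wave lies inside one of them. A solution converging to such a wave lies, at some integer time, in one of countably many null sets. The flow maps are diffeomorphisms onto their images, so the corresponding initial states form a null set.

*Proof of (c).* The minimizers form a nonempty compact set. The Łojasiewicz inequality, with the value $H_{\min}$, therefore holds on a sublevel set slightly above the minimum. A solution starting there stays there and has $\mathcal H\ge H_\infty\ge H_{\min}$. So (4.3) holds from $t=0$, with $H_{\min}$ in place of $H_\infty$.

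If the solution starts close to a minimizing orbit, then $g$ stays small, and $\mu_n$ and $E_n$ stay close to the values $\mu$ and $E$ of that orbit. The equations $g=0$, $\mu_n=\mu$, $E_n=E$ define exactly that orbit. By compactness the solution stays close to it. By (b), the orbit is not a multi-bunch wave.

*Proof of (d).* A perturbation of the uniform flow with wave number $\varphi=2\pi l/N$ has growth rates $\Lambda$ given by

$$\Lambda^2-f_v\Lambda+f_u(1-e^{-\mathrm i\varphi})=0,\qquad f_u=\frac{2(1-\bar v^2)}{\cosh^2h},\quad f_v=-a\,\frac{1+\bar v^2}{1-\bar v^2}.$$

For $0<l<N$ there is a root with positive real part exactly when $2f_u\cos^2(\varphi/2)>f_v^2$, as in [9]. For $l=1$ this is (4.1). The uniform flow is then unstable and attracts only a null set. Now apply (b) and (c). ∎

For $L=0$, Section 3.3 makes the conclusion explicit. If $a\ge2\cos(\pi/N)$, every solution tends to the uniform flow. If $a<2\cos(\pi/N)$, the wave (3.6) with $j=1$ is asymptotically orbitally stable and attracts almost every initial state.

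## 5 A kink solution and long circuits

For $a<2$, define $v_*,h_*>0$ by

$$v_*=\tanh h_*=\sqrt{1-a/2},\qquad\text{equivalently}\qquad a\cosh^2h_*=2.$$

On the infinite line $\beta$ is not restricted by periodicity. Letting $k\to1$ in (3.6) at fixed $a$ gives the kink and antikink

$$z_i=\pm v_*\tanh(2v_*t-ih_*).\tag{5.1}$$

They describe the two edges of a jam on a long circuit.

**Theorem 4.** *Fix $a>0$ and $h$, and let $L=Nh$.*

*(a) If $a\cosh^2h\ge2$, then for every $N\ge3$ every solution in $X$ converges to the uniform flow.*

*(b) If $a\cosh^2h<2$, then for all large $N$ every minimizer of $H$ lies on an orbitally stable one-bunch wave. As $N\to\infty$, the extreme headways of these waves tend to $\pm h_*$, their edges tend to (5.1), and the time lag between successive cars satisfies*

$$T\to h_*\coth h_* .\tag{5.2}$$

*Proof.* By Theorem 2, a wave requires $a<2$ and $|u_n|<h_*$ for all $n$, hence $|h|<h_*$. Part (a) follows from Theorem 3(a).

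For (b), write (3.1) in the interleaved variables:

$$H=\sum_{i=1}^{2N}\Big[\tfrac12(z_i-z_{i+1})^2+W(z_i)\Big],\qquad W(z)=-\frac a2\ln(1-z^2)-z^2.\tag{5.3}$$

The potential $W$ has its minima at $\pm v_*$. Consider the excess $H-2NW(v_*)$. For the uniform flow it is at least $N[W(\tanh h)-W(v_*)]$, which grows linearly in $N$.

Now take one block of cars with headway $h_*$, one block with headway $-h_*$, and a single car whose headway in $[-h_*,h_*]$ makes the total equal to $Nh$. Set $v_n=y_n$. The excess of this state is bounded independently of $N$. For large $N$ the uniform flow is therefore not a minimizer, and Theorem 3(c) applies.

The excess of a minimizer is a bounded sum of nonnegative terms. So for some $n$ the triple $(v_{n-1},y_n,v_n)$ is within $o(1)$ of $\pm(v_*,v_*,v_*)$. Evaluating $\mu$ and $E$ there gives $\mu\to0$ and $E\to b^2$. Both $R(z)$ and $D(z)$ then tend to $4(z^2-v_*^2)^2$. Their middle roots tend to $\pm v_*$, and $P\to\infty$.

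Place a zero of $v_0$ at $t=0$. By continuity of the flow (2.8) and of $\Psi$, each $z_i$ converges to (5.1), locally uniformly in $t$. The corresponding zero of $v_1$ tends to $h_*/v_*$. Since $0<T<P/2$ and $P\to\infty$, that zero is $T$. ∎

Relation (5.2) plays the part of Whitham's relation $T=2\tau$ in the delayed model. Formula (5.3) is a Ginzburg–Landau free energy. For the OV model such an energy was derived as an approximation near the critical point [11]. Here it is an exact Lyapunov function for all $a$, $h$ and $N$.

## 6 Summary and outlook

Delay is not needed for a dissipative car-following law to admit the Toda wave or the wider family (1.2). Among analytic laws (1.3), a two-parameter family of symmetric waves forces one of the two forms in Theorem 1, and the waves are then elliptic. For the model (1.4), the theta-function waves are the only nonuniform final states on a circuit. Those with several bunches are unstable, and stable jams exist on long circuits exactly when $a\cosh^2h<2$.

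Several questions remain. The classification does not cover equations that combine inertia with delay. We have proved that the one-bunch wave is unique only for $L=0$. We have not determined the time that bunches take to merge, for which (5.3) is a natural starting point. Finally, the exact structure depends on the coefficient $2$ in (1.4), and it would be useful to know how much of Theorem 3 survives when that coefficient is changed.

## Appendix

We solve (2.7). Move the base point along the arc so that $Y'\ne0$, and fix a small interval $I$ in the range of $Y$. Let $\mathcal F$ be the space of complex functions $\phi(y,v)$ that are analytic in $y\in I$, are polynomials of degree at most two in $v$, and satisfy

$$\phi(y,v)+\phi(\bar y,v)=0\qquad\text{whenever }y,\bar y\in I,\ \ y+\bar y=2Y(v).\tag{A.1}$$

By (2.7), $f=F_y$ belongs to $\mathcal F$.

Fix three distinct values of $\bar y$. For each $y$, (A.1) gives $\phi(y,\cdot)$ at three distinct values of $v$ in terms of the three polynomials $\phi(\bar y,\cdot)$. Hence $\dim\mathcal F\le9$. The operator $\partial_y^2$ preserves $\mathcal F$, so $\mathcal F$ splits into its generalized eigenspaces.

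A nonzero element belonging to an eigenvalue $\kappa^2\ne0$ has the form $p(y,v)e^{\kappa y}+q(y,v)e^{-\kappa y}$, with $p$ and $q$ polynomials. Equation (A.1) says that

$$p(y,v)\,e^{2\kappa Y}=-q(2Y-y,v).$$

The leading coefficients in $y$ show that $e^{2\kappa Y}$ is a rational function of $v$ of degree one or two. If $p$ has positive degree in $y$, the next coefficients show that $Y$ is rational as well. If $0$ is an eigenvalue, an eigenvector is linear in $y$ and vanishes at $y=Y$, so again $Y$ is rational.

A nonconstant function and its exponential cannot both be rational. This leaves two cases.

*Exponential case.* All eigenvalues are nonzero, and $p,q$ do not depend on $y$. The rational functions $e^{2\kappa Y}$ have proportional logarithmic derivatives. So the ratio of two values of $\kappa$ is, up to sign, the ratio of the corresponding degrees. The spectrum is therefore $\{\kappa^2\}$ or $\{\kappa^2,4\kappa^2\}$. It is closed under complex conjugation, so $\gamma=\kappa^2$ is real.

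If $f$ involves only one eigenvalue, $F$ is of type I. Otherwise $e^{2\kappa Y}=l_1/l_2$, where $l_1,l_2$ are linearly independent polynomials in $v$ of degree at most one. We then put

$$B=l_2e^{\kappa y}+l_1e^{-\kappa y}.$$

We can make $B$ real by taking $l_1,l_2$ real when $\kappa$ is real, and complex conjugate when $\kappa$ is imaginary.

*Polynomial case.* The only eigenvalue is $0$, and $F$ is a polynomial of even degree in $y$. If the degree is two, $F$ is of type I. Otherwise an even number of derivatives in $y$ reduces it to a quartic

$$p_4(v)(y-Y)^4+p_2(v)(y-Y)^2+p_0(v),\qquad p_4\not\equiv0.$$

Its coefficients of $y^4$, $y^2$ and $y$ are

$$p_4,\qquad S_2=6p_4Y^2+p_2,\qquad S_1=-4p_4Y^3-2p_2Y.$$

All three are polynomials of degree at most two, and $8p_4Y^2=2S_2+S_1/Y$. Using the left side where $Y$ is finite and the right side where $Y$ is infinite, we see that $p_4Y^2$ has no finite pole and is $O(v^2)$ at infinity. So $Y^2$ has degree at most two, and $Y=l_1/l_2$ with real $l_1,l_2$ as above. We then put

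$$B=l_2y^2-2l_1y.$$

*Reduction to type II.* In both remaining situations, $B$ generates the invariants of the reflection $y\mapsto2Y-y$, among Laurent polynomials in $e^{\kappa y}$ or among polynomials in $y$ respectively. Thus $F=\sum_ia_i(v)B^i$ with real rational $a_i$, and $F$ has degree at least two in $B$.

For every complex $v$, the function $B(\cdot,v)$ is nonconstant, so its powers are linearly independent. A pole of some $a_i$ would therefore be a pole of $F$. Hence the $a_i$ are polynomials.

As $v\to\infty$, the function $B/v$ has a nonconstant limit, while $F=O(v^2)$. The same argument shows that $a_i=O(v^{2-i})$. Thus

$$F=a_2B^2+a_1(v)B+a_0(v),$$

where $a_2$ is a nonzero constant, $\deg a_1\le1$ and $\deg a_0\le2$. Completing the square gives type II. By analyticity these forms hold on the whole rectangle.
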